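# Link Floer homology and ribbon rational homology cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth proved that a ribbon concordance in a ribbon integral homology cobordism induces a split injection on knot Floer homology. We treat ribbon *rational* homology cobordisms, for links, at the chain level, and in each Spin$^c$ structure. A twisted link Floer complex of the incoming end is always a summand of the untwisted complex of the outgoing end, and the cobordism map is the transfer into that summand. Between rational homology spheres every such map is split injective, and the outgoing complex contains $|H_1(W,Y_0)|$ copies of the incoming one. In particular, if the outgoing end is an L-space, so is the incoming end.

## 1. Introduction

Manifolds of dimension 3 and 4 are smooth, compact, connected and oriented. Floer complexes have coefficients in $\mathbb F=\mathbb Z/2$. Links are oriented and need not be null-homologous. They have $\ell\geq1$ components, with basepoints $w_k,z_k$ on the $k$th component. We use the complex $\mathcal{CFL}^-(Y,L,\mathfrak t)$ over
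$$\mathcal R=\mathbb F[U_1,V_1,\dots,U_\ell,V_\ell]$$
and the cobordism maps of [Z1].

**Definition.** A decorated link cobordism $(W,\mathcal F):(Y_0,L_0)\to(Y_1,L_1)$ between links in closed 3-manifolds is a *ribbon concordance* if it is obtained from the product cobordism of $(Y_0,L_0)$ by attaching 4-dimensional 1- and 2-handles away from the link. Its *reverse* $(\overline W,\overline{\mathcal F})$ is obtained by turning it around and reversing orientation.

This includes the ribbon homology concordances of [Gu]. Indeed, births and saddles of the annuli give 1- and 2-handles of their exterior [GS, §6.2]. Different decorations by pairs of parallel arcs differ only by a diffeomorphism of $(Y_1,L_1)$.

### Previous results

* Zemke [Z2] proved that ribbon concordances in $S^3\times I$ induce split injections on knot Floer homology. Miller and Zemke [MZ] treated strongly homotopy-ribbon concordances.
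* Daemi, Lidman, Vela-Vick and Wong [DLVW, Theorems 4.10 and 4.12] proved summand theorems for Heegaard Floer and sutured Floer homology under ribbon $\mathbb Z/2$-homology cobordisms. Their results for rational homology cobordisms in Floer theory concern instanton homology.
* Guth [Gu, Theorem 1] proved that $F_{W,\mathcal F,\mathfrak s}$ is split injective on $\mathcal{HFL}^-$ when the $L_i$ are knots and $W$ is a $\mathbb Z$-homology cobordism.
* Suppose $J$ is ribbon concordant to $K$ in $S^3\times I$. Baldwin, Hanselman and Sivek [BHS, Theorem 2.1] deduced from [DLVW] that the lifts to the $N$-fold cyclic branched covers satisfy $\dim\widehat{HFK}(\Sigma_NJ,J_N)\le\dim\widehat{HFK}(\Sigma_NK,K_N)$, provided $N$ is coprime to a finite set of primes depending on $K$.

The method of [DLVW] and [Gu] compares the double of $W$ with a product, and produces the factor $|H_1(W,Y_0)|$. Nguyen [Ng] has the same factor in a version of monopole Floer homology. Over $\mathbb F$, this gives no injectivity when the factor is even. When it is odd and greater than one, it controls only a sum over Spin$^c$ structures.

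### New results

Our only homological hypothesis is
$$H_2(W,Y_0;\mathbb Q)=0.\tag{1}$$
It holds for every rational homology cobordism. Put
$$b=\dim H_1(W,Y_0;\mathbb Q),\qquad \Gamma=\operatorname{coker}\big(H^1(W;\mathbb Z)\to H^1(Y_0;\mathbb Z)\big).$$
The group $\Gamma$ is finite, because it embeds in $H^2(W,Y_0)\cong\operatorname{Tors}H_1(W,Y_0)$.

For $\mathfrak s\in\operatorname{Spin}^c(W)$, write $\mathfrak s_i=\mathfrak s|_{Y_i}$ and $C_i=\mathcal{CFL}^-(Y_i,L_i,\mathfrak s_i)$. Let $C_0^\Gamma$ be the complex of $(Y_0,L_0,\mathfrak s_0)$ with coefficients twisted by $H^1(Y_0)\to\Gamma$. Its underlying module is $C_0\otimes\mathbb F[\Gamma]$. The transfer and the augmentation are the chain maps
$$\operatorname{tr}:C_0\to C_0^\Gamma,\quad \mathbf x\mapsto\mathbf x\otimes\sum_{g\in\Gamma}g,\qquad\qquad \varepsilon:C_0^\Gamma\to C_0,\quad\mathbf x\otimes g\mapsto\mathbf x .$$
Let $\operatorname{top}:\Lambda^*\mathbb F^b\to\mathbb F$ be the coefficient of the top exterior power.

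**Theorem A.** *Let $(W,\mathcal F)$ be a ribbon concordance satisfying (1). For every $\mathfrak s\in\operatorname{Spin}^c(W)$ there are $\mathcal R$-linear chain maps*
$$C_0^\Gamma\otimes\Lambda^*\mathbb F^b\xrightarrow{\ \mathsf i\ }C_1\xrightarrow{\ \mathsf p\ }C_0^\Gamma\otimes\Lambda^*\mathbb F^b$$
*such that*
$$\mathsf p\circ\mathsf i\simeq\operatorname{id},\qquad F_{W,\mathcal F,\mathfrak s}\simeq\mathsf i\circ(\operatorname{tr}\otimes1),\qquad F_{\overline W,\overline{\mathcal F},\mathfrak s}\simeq(\varepsilon\otimes\operatorname{top})\circ\mathsf p .$$

Here $1$ is the unit of the exterior algebra. For a rational homology cobordism $b=0$, so the exterior algebra can be omitted.

**Corollary B.** *Under the same hypotheses, the following hold for every $\mathfrak s$.*

1. *The maps $F_{W,\mathcal F,\mathfrak s}$ and $\operatorname{tr}$ have the same kernel on homology, and one has a left homotopy inverse if and only if the other does. In particular, $F_{W,\mathcal F,\mathfrak s}$ is split injective whenever $|\Gamma|$ is odd, and hence whenever $b_1(Y_0)=0$.*
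2. *If $W$ is a rational homology cobordism, then $F_{\overline W,\overline{\mathcal F},\mathfrak s}\circ F_{W,\mathcal F,\mathfrak s}\simeq|\Gamma|\cdot\operatorname{id}$.*
3. *With no assumption on $\Gamma$,*
$$\dim\widehat{HFL}(Y_1,L_1,\mathfrak s_1)\ \ge\ 2^b\dim\widehat{HFL}(Y_0,L_0,\mathfrak s_0),$$
*and the same inequality holds for $\widehat{HF}$.*

Guth's theorem is the case $\ell=1$, $H_*(W,Y_0;\mathbb Z)=0$ of part 1. Injectivity can fail when $|\Gamma|$ is even (Example 6.1), so his statement does not extend verbatim to all rational homology cobordisms.

**Corollary C.** *Let $(W,\mathcal F)$ be a ribbon concordance in a rational homology cobordism between rational homology spheres. Put*
$$q=|H_1(W,Y_0)|=\sqrt{|H_1(Y_1)|/|H_1(Y_0)|}.$$
*Then $\mathcal{CFL}^-(Y_0,L_0)^{\oplus q}$ is a summand of $\mathcal{CFL}^-(Y_1,L_1)$ up to homotopy equivalence. Likewise, $HF^\circ(Y_0)^{\oplus q}$ is a summand of $HF^\circ(Y_1)$ for $\widehat{HF}$, $HF^\pm$ and $HF_{\rm red}$. If $Y_1$ is an L-space over $\mathbb F$, so is $Y_0$.*

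The multiplicity $q$ improves on [DLVW] even for $\mathbb Z/2$-homology cobordisms.

**Corollary D.** *Suppose there is a ribbon concordance from $J$ to $K$ in $S^3\times I$. For every $N$ such that $\Sigma_NK$ is a rational homology sphere, and in particular for every prime power,*
$$\frac{\dim\widehat{HFK}(\Sigma_NJ,J_N)}{\sqrt{|H_1(\Sigma_NJ)|}}\ \le\ \frac{\dim\widehat{HFK}(\Sigma_NK,K_N)}{\sqrt{|H_1(\Sigma_NK)|}} .$$
*The same holds for $\widehat{HF}$ and $HF_{\rm red}$ of the covers. For every $N$, if $\Sigma_NK$ is an L-space over $\mathbb F$, so is $\Sigma_NJ$.*

### Method

As in [Z2, DLVW, Gu], we compose $W$ with its reverse. In place of their surgery formula, we twist the two ends of the doubled 2-handle cobordism by two independent sets of variables. The composite is then forced to be a product of difference quotients of the twisted differential. The variables separate the Spin$^c$ structures, which would otherwise cancel modulo 2.

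Twisting by marked points on meridians is a device of Ozsváth and Szabó. Products of difference quotients are familiar from matrix factorizations [CM]. The determinant in §5 is the classical Bezoutian of a complete intersection [SS].

## 2. Twisted complexes

We use the standard compactness, gluing and associativity theorems for holomorphic polygons [OS1, Li]. They are proved one homotopy class at a time. They therefore remain valid when each class is weighted by a monomial whose exponent is additive under juxtaposition.

For a polygon class $\psi$, let $\partial_\alpha\psi$ be the part of the boundary of its domain that lies on the $\alpha$ curves. Given 1-cycles $\xi=(\xi_1,\dots,\xi_n)$ in general position on the Heegaard surface, put
$$\omega_\xi(\psi)=(\xi_i\cdot\partial_\alpha\psi)_i=\big((\partial\psi-\partial_\alpha\psi)\cdot\xi_i\big)_i\in\mathbb Z^n .$$
For a periodic domain $P$ in a diagram of $Y$, this equals $([\xi_i]\cdot H(P))_i$ up to a universal sign, where $H(P)\in H_2(Y)$ is the associated class.

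Weighting each disk $\phi$ by $T^{\omega_\xi(\phi)}$ gives a matrix $\partial(T)$ over $\mathcal R[T^{\pm}]=\mathcal R[T_1^{\pm1},\dots,T_n^{\pm1}]$. Boundary degenerations have $\omega_\xi=0$, so $\partial(T)^2=0$. This is the twisted complex of [OS2, §8]; see [Ki] for the hat version for links. We need two standard facts about it, and recall why they hold in our setting.

**Lemma 2.1.** *Take two strongly $\mathfrak t$-admissible diagrams of $(Y,L)$, with tuples of cycles representing the same classes in $H_1(Y)/\mathrm{Tors}$. There is an $\mathcal R[T^\pm]$-linear homotopy equivalence of the twisted complexes that specializes at $T=1$ to the transition map. For a small Hamiltonian translation of the $\beta$ curves, the weighted triangle map with the top generator is such an equivalence.*

*Proof.* On a fixed diagram, $\omega_\xi-\omega_{\xi'}$ vanishes on periodic domains. On $\pi_2(\mathbf x,\mathbf y)$ it therefore has the form $h(\mathbf y)-h(\mathbf x)$. Rescaling each generator $\mathbf x$ by $T^{h(\mathbf x)}$ identifies the two complexes.

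For Heegaard moves, weight the curves counted by the usual maps and homotopies by $\omega_\xi$, as in [OS2, §8]. Here $\partial_\alpha$ includes all sides of $\alpha$ type, and during an isotopy the weight is read from the family of curves that stays fixed. A polygon whose sides are all of $\alpha$ type, or all of $\beta$ type, has $\omega_\xi=0$. So the top generators remain cycles with the same products, and the usual homotopy identities persist. For a stabilization, choose the cycles away from the stabilizing torus. ∎

Now let $(T^2,\alpha_0,\beta_0)$ be the standard diagram of $S^1\times S^2$, with two bigons from $\theta^+$ to $\theta^-$. Form its connected sum with a diagram of $(Y,L)$, joining the annular region of the torus to a point next to $w_1$.

**Lemma 2.2** (see the proof of [OS2, Proposition 6.4]). *For a long neck, only the following index one classes contribute to the differential:*

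* *the two bigons from $\mathbf x\times\theta^+$ to $\mathbf x\times\theta^-$, each with count one;*
* *the classes $\phi\,\#\,n_{w_1}(\phi)[T^2]$ from $\mathbf x\times\theta^\pm$ to $\mathbf y\times\theta^\pm$, each with the same count as $\phi$.*

*The 1-handle map is $\mathbf x\mapsto\mathbf x\times\theta^+$. The 3-handle map takes the coefficient of $\theta^-$.*

*Proof.* A class $\phi\#\phi_0$ from $\mathbf x\times\theta$ to $\mathbf y\times\theta'$ has index $\mu(\phi)+\operatorname{gr}\theta-\operatorname{gr}\theta'$. If it is represented for arbitrarily long necks, then $\phi$ and $\phi_0$ have broken representatives.

A strip in the torus lifts to the universal cover, so it is constant or one of the two bigons. Closed components and boundary degenerations in the torus have domains that are multiples of $[T^2]$. Hence nothing goes from $\theta^-$ to $\theta^+$. From $\theta^+$ to $\theta^-$ we have $\mu(\phi)=0$, so $\phi$ is constant and $\phi_0$ is a bigon. If $\theta=\theta'$, then $\phi_0$ is a multiple of $[T^2]$, and the gluing theorem used for stabilization [OS1, §10] identifies the counts.

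The stated handle maps are those of [OS3]. In [Z1, §5] one stretches the two ends of the tube instead. Once the connected sum neck is long, the index formula above shows that the continuation map between these choices is the identity, apart from a possible component from $\theta^-$ to $\theta^+$. So the two definitions agree; compare [Z3, §8.8]. ∎

## 3. Difference quotients

Let $Q=\mathcal R[s_1^{\pm1},\dots,s_n^{\pm1},t_1^{\pm1},\dots,t_n^{\pm1}]$, let $u_i=1+s_i/t_i$, and let $[n]=\{1,\dots,n\}$. For a map $\varphi$ between finitely generated free differential $Q$-modules, write $D\varphi=\partial\varphi+\varphi\partial$. A *Koszul family* is a collection of such maps $(m_I)_{I\subset[n]}$ satisfying
$$Dm_I=\sum_{i\notin I}u_i\,m_{I\cup\{i\}} .$$

**Lemma 3.1.** *If $m_\emptyset$ is null-homotopic after setting $s=t$, then $m_{[n]}$ is null-homotopic.*

*Proof.* Let $\mathbf m_k=(m_I)_{|I|=k}$, and let $\sigma$ be the Koszul differential, $(\sigma\mathbf a)_I=\sum_{i\notin I}u_ia_{I\cup\{i\}}$. Then $D\mathbf m_k=\sigma\mathbf m_{k+1}$. The $u_i$ form a regular sequence, so $\sigma$ is exact in positive degrees.

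The hypothesis says that $\mathbf m_0=D\mathbf h_0+\sigma\mathbf h_1$ for some $\mathbf h_0,\mathbf h_1$. Suppose $\mathbf m_k=D\mathbf h_k+\sigma\mathbf h_{k+1}$. Applying $D$ gives $\sigma(\mathbf m_{k+1}+D\mathbf h_{k+1})=0$. Hence $\mathbf m_{k+1}=D\mathbf h_{k+1}+\sigma\mathbf h_{k+2}$ for some $\mathbf h_{k+2}$. In degree $n$ this reads $m_{[n]}=D\mathbf h_n$. ∎

Let $M$ be a finitely generated free $\mathcal R$-module, and let $\partial(T)$ be a differential on $M[T^\pm]$. Introduce a second set of variables $S$, and define
$$\partial_k=\partial(T_1,\dots,T_k,S_{k+1},\dots,S_n),\qquad B_k=\frac{\partial_{k-1}+\partial_k}{1+S_k/T_k},\qquad B=B_n\cdots B_1.\tag{2}$$
These are matrices over $\mathcal R[S^\pm,T^\pm]$. Since $\partial_{k-1}^2=\partial_k^2=0$, we have $\partial_kB_k=B_k\partial_{k-1}$. So $B$ is a chain map from $\partial(S)$ to $\partial(T)$.

**Lemma 3.2.** *Substitute $S_i=s_i^{d_i}$ and $T_i=t_i^{d_i}$, where $d_i\geq1$. Let $(m_I)$ be a Koszul family from $(M\otimes_{\mathcal R} Q,\partial(S))$ to $(M\otimes_{\mathcal R} Q,\partial(T))$ with $m_\emptyset|_{s=t}\simeq\operatorname{id}$. Then*
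$$m_{[n]}\simeq\sum_{e\,:\,0\le e_i<d_i}(s/t)^e\,B .$$

*Proof.* Put $\nu_k=\sum_{j=0}^{d_k-1}(s_k/t_k)^j$, so that $u_k\nu_k=1+S_k/T_k$. Viewed as a map from $\partial_{k-1}$ to $\partial_k$, the identity matrix satisfies $D(\operatorname{id})=u_k\nu_kB_k$.

Let $m'_I=\varphi_n\cdots\varphi_1$, where $\varphi_k=\nu_kB_k$ for $k\in I$ and $\varphi_k=\operatorname{id}$ otherwise. By the Leibniz rule, $(m'_I)$ is a Koszul family. It has $m'_\emptyset=\operatorname{id}$ and $m'_{[n]}=\nu_1\cdots\nu_nB$. Apply Lemma 3.1 to $(m_I+m'_I)$. ∎

## 4. The 2-handles

Fix $(W,\mathcal F,\mathfrak s)$ as in Theorem A. Write $W=W_1\cup_YW_2$, where $W_1$ consists of $m$ 1-handles and $W_2$ consists of $n$ 2-handles. Thus $Y=Y_0\,\#\,m(S^1\times S^2)$. Let $L$ be the link in $Y$, and let $\mathfrak t=\mathfrak s|_Y$.

Let $\gamma_1,\dots,\gamma_n\subset Y\setminus L$ be the attaching circles. Condition (1) says that they are linearly independent in $H_1(Y)/H_1(Y_0)=\mathbb Z^m$. Handle slides, reorderings and orientation changes realize all of $GL_n(\mathbb Z)$. By the Smith normal form we may therefore assume
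$$[\gamma_i]=d_i\,\xi_i\quad\text{in }H_1(Y)/\mathrm{Tors},\tag{3}$$
where $d_i\ge1$ and $\xi_1,\dots,\xi_n$ is part of a basis.

Also $H^2(W,Y_1)\cong H_2(W,Y_0)=0$, so
$$\operatorname{Spin}^c(W)\to\operatorname{Spin}^c(Y_1)\ \text{ is injective.}\tag{4}$$
Consequently, a Spin$^c$ structure on $W_2$ extending $\mathfrak t$ is determined by its restriction to $Y_1$. Let $\mathcal U\subset\operatorname{Spin}^c(Y_1)$ be the set of these restrictions.

**Proposition 4.1.** *Let $(M[T^\pm],\partial(T))$ be the $\xi$-twisted complex of any strongly $\mathfrak t$-admissible diagram of $(Y,L)$, and define $B$ by (2). There are chain maps*
$$F(S):(M[S^\pm],\partial(S))\to C_1[S^\pm],\qquad G(T):C_1[T^\pm]\to(M[T^\pm],\partial(T)),$$
*linear over the respective Laurent rings, with the following properties. The maps $F(1)$ and $G(1)$ represent the link cobordism maps of $W_2$ and $\overline W_2$ in the Spin$^c$ structure $\mathfrak s$. Moreover,*
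$$G(T)\,F(S)\simeq B\quad\text{over }\mathcal R[S^\pm,T^\pm].$$

The differential on $C_1$ is untwisted here. The proof occupies the rest of this section.

### Step 1. The diagram

Choose a triple $(\Sigma,\alpha,\beta,\delta,\mathbf w,\mathbf z)$ subordinate to a bouquet for the framed link $\gamma$ [OS3, §4; Z1, §5], with $r$ curves in each family.

* For $i\le n$, the curve $\beta_i$ is a meridian of $\gamma_i$, and $\delta_i$ is its framing longitude, oriented like $\gamma_i$. The curve $\delta_i$ meets $\beta_i$ once and misses the other $\beta$ curves.
* For $j>n$, the curve $\delta_j$ is a small Hamiltonian translate of $\beta_j$.

By winding the $\alpha$ curves, arrange that $\mathfrak t$ and $\mathfrak s_1$ are represented by generators and that $(\alpha,\beta)$ is strongly $\mathfrak t$-admissible.

Let $\beta'$ be a small Hamiltonian translate of $\beta$. All translates lie in disjoint thin annuli $N_j\supset\beta_j$, and any two parallel curves meet twice. The triple $(\alpha,\delta,\beta')$ is subordinate to the dual link in $Y_1$, so it represents $\overline W_2$.

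Let $\Theta$ and $\Theta'$ be the top generators of $(\beta,\delta)$ and $(\delta,\beta')$. We use only generators $\mathbf x$ of $(\alpha,\beta)$ and $\mathbf x'$ of $(\alpha,\beta')$ that represent $\mathfrak t$. For a generator $\mathbf y$ of $(\alpha,\delta)$, each of the sets $\pi_2(\mathbf x,\Theta,\mathbf y)$ and $\pi_2(\mathbf y,\Theta',\mathbf x')$ is nonempty exactly when $\mathfrak s_{\mathbf w}(\mathbf y)\in\mathcal U$ [OS1, §8.1]. We use only those $\mathbf y$.

Call a periodic domain *thin* if it is a combination of the domains in the annuli $N_j$ bounded by $\beta_j-\beta_j'$ (any $j$) or by $\beta_j-\delta_j$ ($j>n$). Every periodic domain $P$ of the quadruple, with any multiplicities at the basepoints, has the form
$$P=P_0+P_1,\qquad P_0\text{ periodic for }(\alpha,\beta),\quad P_1\text{ thin}.\tag{5}$$
To see this, map $\partial P$ to $H_1(Y)$. All curves map to zero except $\delta_1,\dots,\delta_n$, whose images are independent. So these do not occur in $\partial P$. The other $\delta$ curves and the $\beta'$ curves can be removed by subtracting thin domains.

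Thin domains miss the basepoints, have signed area zero, and do not change Maslov indices. So adding $P$ to any of our polygon classes changes its index by $\langle c_1(\mathfrak t),H(P_0)\rangle+2n_{\mathbf w}(P_0)$. Since the annuli are thin, $P$ takes every value that $P_0$ takes. Strong admissibility therefore passes to the quadruple and its subdiagrams.

In particular, if $P\ge0$ does not change the index, then $P_0=0$, and then $P_1=0$ by area. By Dickson's lemma, there are only finitely many nonnegative domains with given corners and index. All the sums below are thus finite.

### Step 2. Two sets of weights

For $i\leq n$, the curve $\delta_i$ crosses one of the two bigons between $\beta_i$ and $\beta_i'$. Call this bigon $D_i$ and the other $D_i'$. The two induce opposite orientations on $\beta_i$, so we may choose $\beta_i'$ with $\partial_\beta D_i\cdot\delta_i=1$.

The curve $\delta_i$ cuts $D_i$ into two triangles. Let $\Delta_i$ be the one containing the lower graded point of $\beta_i\cap\beta_i'$. Let $c_i$ be a close parallel copy of $\delta_i$ that misses $\Delta_i$. It is disjoint from all the $\delta$ curves.

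Weight every polygon class $\psi$ by $s^{\omega(\psi)}t^{\omega'(\psi)}$, where
$$\omega(\psi)=(\partial_\beta\psi\cdot c_i)_i,\qquad\omega'(\psi)=(\partial_{\beta'}\psi\cdot c_i)_i .$$
Note that $\omega+\omega'=\omega_c$, and that boundary degenerations have weight 1.

All complexes and polygon maps are now defined over $Q$. The differential of $(\alpha,\beta)$ involves only $s$, that of $(\alpha,\beta')$ involves only $t$, and that of $(\alpha,\delta)$ is untwisted. Put
$$f=F_{\alpha\beta\delta}(\,\cdot\otimes\Theta),\qquad g=F_{\alpha\delta\beta'}(\,\cdot\otimes\Theta').$$
Then $f$ involves only $s$, and $g$ involves only $t$. Write $f_{\mathfrak u}$ and $g_{\mathfrak u}$ for their components through $\mathfrak u\in\mathcal U$. By (4), at $s=t=1$ the maps $f_{\mathfrak s_1}$ and $g_{\mathfrak s_1}$ are the maps of $W_2$ and $\overline W_2$ in the single Spin$^c$ structure $\mathfrak s$.

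### Step 3. The local computation

Each component of $\Sigma\setminus\beta$ is planar and contains exactly one pair $w_k,z_k$. Cutting along $\delta_1,\dots,\delta_n$ does not disconnect it, because these arcs join disjoint pairs of distinct boundary circles. This has two consequences for $(\Sigma,\beta,\delta,\beta')$. The basepoint variables occur only through the products $Z_k=U_kV_k$. And a domain that misses the basepoints is supported in the annuli $N_j$.

By the grading, an index one disk out of $\Theta$ or $\Theta'$ misses the basepoints. Such disks are bigons in the annuli $N_j$ with $j>n$. They have weight 1 and cancel in pairs. So $\Theta$ and $\Theta'$ are cycles, and $f$ and $g$ are chain maps.

For $J\subset[r]$, let $\theta_J$ be the generator of $(\beta,\beta')$ that uses the lower point exactly on the $\beta_j$ with $j\in J$. Let $K$ be the weighted complex of $(\beta,\beta')$ over $\mathbb F[s^\pm,t^\pm,Z_1,\dots,Z_\ell]$. It is graded by
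$$\deg\theta_J=-|J|,\qquad\deg Z_k=-2,\qquad\deg s_i=\deg t_i=0.$$

**Lemma 4.2.** *There are elements $\chi_I\in K$, for $I\subset[n]$, with*
$$\chi_\emptyset=\theta_\emptyset,\qquad\chi_{[n]}=F_{\beta\delta\beta'}(\Theta\otimes\Theta'),\qquad\partial\chi_I=\sum_{i\in[n]\setminus I}u_i\,\chi_{I\cup\{i\}} .$$

*Proof.* Let $K^+=(Z_1,\dots,Z_\ell)K$ and $\widehat K=K/K^+$. The differential of $\widehat K$ counts the bigons in the annuli. The bigon $D_i$ has weight $s_i/t_i$, and all the others have weight 1. Hence
$$\widehat\partial\,\theta_J=\sum_{i\in[n]\setminus J}u_i\,\theta_{J\cup\{i\}} .$$
So $\widehat K$ is a direct sum of Koszul complexes of the regular sequence $(u_i)$, and its homology lies in degrees at most $-n$.

Filter $K^+$ by powers of the ideal $(Z_1,\dots,Z_\ell)$. This filtration is finite in each degree. Its quotients are sums of copies of $\widehat K$, shifted down by at least 2. Therefore
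$$H_j(K^+)=0\quad\text{for }j\ge-n-1.\tag{6}$$

Next consider triangles with inputs $\Theta,\Theta'$ that miss the basepoints. In $N_i$ with $i\le n$, the domains ending at the lower point are $\Delta_i+a(D_i-D_i')$ with $a\in\mathbb Z$. Those ending at the upper point are $\Delta_i-D_i+a(D_i-D_i')$. Among all these, only $\Delta_i$ is nonnegative.

In $N_j$ with $j>n$, put the three translates in the standard position of [OS1, §9]. There, the only nonnegative domain joining the three upper points is a small triangle.

The union of these $r$ small triangles has index zero, weight 1 and holomorphic count one. Every other class with inputs $\Theta,\Theta'$ is obtained from it by splicing bigon classes, by (5). So $\chi_{[n]}:=F_{\beta\delta\beta'}(\Theta\otimes\Theta')$ is a cycle of degree $-n$, and it is congruent to $\theta_{[n]}$ modulo $K^+$.

We construct the remaining $\chi_I\equiv\theta_I\pmod{K^+}$, of degree $-|I|$, by descending induction on $|I|$. The element
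$$\partial\theta_I+\sum_{i\in[n]\setminus I}u_i\chi_{I\cup\{i\}}$$
lies in $K^+$ and has degree $-|I|-1\ge-n$. It is a cycle, since each term $u_iu_j\chi_{I\cup\{i,j\}}$ occurs twice in its boundary. By (6), it equals $\partial\rho$ for some $\rho\in K^+$ of degree $-|I|$. Put $\chi_I=\theta_I+\rho$. Finally, $\chi_\emptyset=\theta_\emptyset$ because $K^+$ vanishes in degree zero. ∎

The triangle map is a chain map, so
$$m_I=F_{\alpha\beta\beta'}(\,\cdot\otimes\chi_I)$$
is a Koszul family. Associativity, applied to all rectangle classes in $\pi_2(\mathbf x,\Theta,\Theta',\mathbf x')$, gives
$$m_{[n]}\simeq gf=\sum_{\mathfrak u\in\mathcal U}g_{\mathfrak u}f_{\mathfrak u}.\tag{7}$$

### Step 4. Separating the Spin$^c$ structures

Represent the classes $\xi_i$ by cycles on $\Sigma$, and write $d\,\omega_\xi$ for the coordinatewise product with $(d_1,\dots,d_n)$. By (3) and (5), the difference $\omega_c-d\,\omega_\xi$ vanishes on all periodic domains. It also vanishes on domains with no $\alpha$ boundary.

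Fix a generator $\mathbf x_0$. Define $h(\mathbf x)$ and $h(\mathbf x')$ to be the values of this difference on $\pi_2(\mathbf x_0,\mathbf x)$ and $\pi_2(\mathbf x_0,\theta_\emptyset,\mathbf x')$. Then
$$\omega(\psi)+\omega'(\psi)=d\,\omega_\xi(\psi)+h(\text{output})-h(\text{input})\tag{8}$$
for disks of $(\alpha,\beta)$ and $(\alpha,\beta')$, and for triangles in $\pi_2(\mathbf x,\theta_\emptyset,\mathbf x')$. It also holds for rectangles in $\pi_2(\mathbf x,\Theta,\Theta',\mathbf x')$. Indeed, up to periodic domains, such a rectangle differs from such a triangle by small triangles and bigons with no $\alpha$ boundary.

Pass to the bases $s^{h(\mathbf x)}\mathbf x$ and $t^{h(\mathbf x')}\mathbf x'$, and put $S_i=s_i^{d_i}$ and $T_i=t_i^{d_i}$. By (8), the differentials of $(\alpha,\beta)$ and $(\alpha,\beta')$ become the $\xi$-twisted differentials in the variables $S$ and $T$. The map $m_\emptyset|_{s=t}$ becomes the $\xi$-weighted triangle map $\Psi(T)$ of Lemma 2.1.

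Let $A=\bigoplus_i\mathbb Z/d_i$. Grade $Q$ by $A\times A$, using the exponents of $s$ and $t$. The degree zero part is $\mathcal R[S^\pm,T^\pm]$. In the new bases, the differentials of $(\alpha,\beta)$, $(\alpha,\delta)$ and $(\alpha,\beta')$ have degree zero.

**Lemma 4.3.** *There is an injection $\kappa:\mathcal U'\to A$, where $\mathcal U'\subset\mathcal U$ is the set of Spin$^c$ structures represented by generators, such that $f_{\mathfrak u}$ has degree $(\kappa(\mathfrak u),0)$ and $g_{\mathfrak u}$ has degree $(0,-\kappa(\mathfrak u))$.*

*Proof.* In the new bases, a class $\psi\in\pi_2(\mathbf x,\Theta,\mathbf y)$ has $s$-exponent $\omega(\psi)+h(\mathbf x)$. A class $\psi'\in\pi_2(\mathbf y,\Theta',\mathbf x')$ has $t$-exponent $\omega'(\psi')-h(\mathbf x')$. Applying (8) to $\psi+\psi'$ shows that these exponents sum to zero in $A$. Since $\psi$ and $\psi'$ can be varied independently, the exponents in $A$ are $\kappa(\mathbf y)$ and $-\kappa(\mathbf y)$ for some function $\kappa$ of $\mathbf y$ alone.

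Splicing an $(\alpha,\delta)$ disk does not change $\omega$. So $\kappa(\mathbf y)$ depends only on $\mathfrak s_{\mathbf w}(\mathbf y)$.

Suppose $\kappa(\mathbf y_1)=\kappa(\mathbf y_2)$, and choose $\psi_j\in\pi_2(\mathbf x,\Theta,\mathbf y_j)$. By (3) and Poincaré duality, $\omega$ maps the $(\alpha,\beta)$-periodic domains onto $\bigoplus_id_i\mathbb Z$. So we may arrange that $\omega(\psi_1)=\omega(\psi_2)$.

The $\beta$ boundary of $\psi_2-\psi_1$ is a combination of whole circles. The coefficient of $\beta_i$ vanishes for $i\le n$, because $c_i$ meets only $\beta_i$ among the $\beta$ curves, and meets it once. Remove the other $\beta$ circles with thin domains. What remains is an $(\alpha,\delta)$ domain from $\mathbf y_1$ to $\mathbf y_2$. Hence $\mathbf y_1$ and $\mathbf y_2$ represent the same Spin$^c$ structure. ∎

### Step 5. Proof of Proposition 4.1

By Lemma 2.1, choose a homotopy equivalence $\Phi(T)$ from $(M[T^\pm],\partial(T))$ to the $\xi$-twisted complex of $(\alpha,\beta)$ that lifts the transition map. Let $\Phi'(T)$ be a homotopy inverse of $\Psi(T)\Phi(T)$ over $\mathcal R[T^\pm]$. Then $\Phi'(1)$ also represents a transition map.

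The Koszul family $\Phi'(T)\,m_I\,\Phi(S)$ satisfies the hypothesis of Lemma 3.2. Together with (7), this gives
$$\sum_{\mathfrak u\in\mathcal U'}\Phi'(T)\,g_{\mathfrak u}f_{\mathfrak u}\,\Phi(S)\ \simeq\ \sum_{e\,:\,0\le e_i<d_i}(s/t)^eB .$$

Let $e$ be the index on the right that represents $\kappa(\mathfrak s_1)$. The differentials have degree zero, so we may take the component of degree $(e,-e)$ of this homotopy relation. By Lemma 4.3, only $\mathfrak u=\mathfrak s_1$ survives on the left. Therefore
$$F(S)=s^{-e}f_{\mathfrak s_1}\Phi(S),\qquad G(T)=t^{e}\,\Phi'(T)\,g_{\mathfrak s_1}$$
are matrices over $\mathcal R[S^\pm]$ and $\mathcal R[T^\pm]$, and $G(T)F(S)\simeq B$ over $\mathcal R[S^\pm,T^\pm]$. Their values at 1 are the required cobordism maps, by Step 2. ∎

## 5. Proof of Theorem A

**A normal form for the 1-handles.** Let $\eta_1,\dots,\eta_m\in H_1(Y)$ be loops running once over the 1-handles. Modulo torsion, write
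$$\xi_i=\xi_i^0+\sum_j\lambda_{ji}\eta_j,\qquad\xi_i^0\in H_1(Y_0),$$
and put $\lambda_j=(\lambda_{j1},\dots,\lambda_{jn})\in\mathbb Z^n$. By (1), the $\lambda_j$ span a subgroup of finite index. Sliding, reordering and reorienting the 1-handles realizes $GL_m(\mathbb Z)$. By the Hermite normal form we may therefore assume
$$\lambda_j=0\ \ (j>n),\qquad\lambda_{jk}=0\ \ (k>j),\qquad\lambda_{jj}>0\ \ (j\le n).$$

Evaluation on the $\xi_i$ is a surjection $H^1(W_1)=H^1(Y)\to\mathbb Z^n$. By (3), its kernel is $H^1(W)$. It carries the kernel of the surjection $H^1(W_1)\to H^1(Y_0)$ onto the span of the $\lambda_j$. Hence
$$\Gamma\cong\mathbb Z^n/\langle\lambda_1,\dots,\lambda_n\rangle,$$
and the quotient map $H^1(Y_0)\to\Gamma$ is evaluation on $\xi^0$. The vectors $e$ with $0\le e_j<\lambda_{jj}$ form a set of coset representatives.

**The twisted complex of $Y$.** Form a diagram of $(Y,L)$ from one of $(Y_0,L_0)$ by adding $m$ tori as in Lemma 2.2. Represent $\xi_i^0$ on the original surface, away from the necks. Represent $\eta_j$ by a curve in the $j$th torus that crosses exactly one bigon, chosen so that $\omega_{\eta_j}=1$ on that bigon.

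By Lemma 2.2, the twisted complex is
$$M=C_0\otimes\Lambda^*(v_1,\dots,v_m),\qquad\partial(T)=\partial^0(T)+\sum_{j=1}^n(1+T^{\lambda_j})\,v_j .$$
Here $\partial^0(T)$ is the $\xi^0$-twisted differential of $C_0$, and multiplication by $v_j$ changes $\theta^+$ to $\theta^-$ in the $j$th torus. The map of $W_1$ is $\mathbf x\mapsto\mathbf x\otimes1$. The map of $\overline W_1$ takes the coefficient of $v_1\cdots v_m$.

Put $E=C_0\otimes\Lambda^*(v_{n+1},\dots,v_m)$. Since $b=m-n$,
$$(E\otimes\mathbb F[\Gamma],\ \partial^0)=C_0^\Gamma\otimes\Lambda^*\mathbb F^b .$$
Let $\iota:E\to M$ be the inclusion, and let $\pi:M\to E$ take the coefficient of $v_1\cdots v_n$. Both are chain maps over $\mathbb F[\Gamma]$, because $1+T^{\lambda_j}=0$ there.

**The determinant.** For this complex, the matrices in (2) have the form
$$B_k=B_k^0+\sum_{j=1}^na_{kj}v_j,$$
where $B_k^0$ acts only on $C_0$ and the $a_{kj}$ are scalars. The normal form gives
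$$a_{kj}=0\ \ (k>j),\qquad a_{jj}=T^{\lambda_j}\sum_{e=0}^{\lambda_{jj}-1}(S_j/T_j)^e .$$
To produce $v_1\cdots v_n$, each of the $n$ factors of $B$ must contribute one $v_j$. So $\pi B\iota=\det(a_{kj})\cdot\operatorname{id}=a_{11}\cdots a_{nn}\cdot\operatorname{id}$.

Now impose $S^{\lambda_j}=T^{\lambda_j}=1$, so that the ground ring becomes $\mathcal R[\Gamma\times\Gamma]$. Proposition 4.1 gives
$$\pi\,G(T)\,F(S)\,\iota\ \simeq\ \sum_{g\in\Gamma}S^gT^{-g}\cdot\operatorname{id}_E\tag{9}$$
as maps from $(E\otimes\mathbb F[\Gamma\times\Gamma],\partial^0(S))$ to $(E\otimes\mathbb F[\Gamma\times\Gamma],\partial^0(T))$.

**The splitting.** Let $\tau$ take the coefficient of the identity element of $\Gamma$ in the variable $S$. Define
$$\mathsf i=\tau\circ F(S)\circ\iota:\ E\otimes\mathbb F[\Gamma]\to C_1,\qquad\mathsf p=\pi\circ G(T)|_{C_1\otimes1}:\ C_1\to E\otimes\mathbb F[\Gamma].$$
These are $\mathcal R$-linear chain maps, because the differential of $C_1$ is untwisted.

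Restrict (9) to the elements that do not involve $T$, and then apply $\tau$. Both operations are chain maps, since the source differential does not involve $T$ and the target differential does not involve $S$. The left side becomes $\mathsf p\circ\mathsf i$. For $x\in E$, the right side sends $xS^h$ to
$$\tau\Big(\sum_{g\in\Gamma}x\,S^{h+g}T^{-g}\Big)=x\,T^h .$$
Thus $\mathsf p\circ\mathsf i\simeq\operatorname{id}$.

Finally, every element of $\Gamma$ fixes $\sum_gS^g$, and $\tau(\sum_gS^g)=1$. So for $\mathbf x\in C_0$,
$$\mathsf i(\operatorname{tr}(\mathbf x)\otimes1)=F(1)(\mathbf x\otimes1).$$
This is the 1-handle map followed by the 2-handle map, which is $F_{W,\mathcal F,\mathfrak s}$. Similarly, $\varepsilon$ sets $T=1$, so $(\varepsilon\otimes\operatorname{top})\circ\mathsf p$ is $G(1)$ followed by the 3-handle map. This is $F_{\overline W,\overline{\mathcal F},\mathfrak s}$. ∎

## 6. Consequences

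Statements about closed 3-manifolds follow from those about links. Take $L_0$ to be an unknot in a ball that misses the attaching regions, and set $V_1=1$. This recovers $CF^-$, and the other versions follow by tensoring over $\mathbb F[U]$.

**Proof of Corollary B.** Parts 1 and 2 follow from Theorem A and the identity $\varepsilon\circ\operatorname{tr}=|\Gamma|\cdot\operatorname{id}$.

For part 3, set all $U_k=V_k=0$. By Theorem A, it suffices to show that $\dim H_*(\widehat C_0^\Gamma)\ge\dim H_*(\widehat C_0)$. Change the basis of $\mathbb Z^n$ so that $\Gamma=\bigoplus_i\mathbb Z/q_i$. Then $\widehat C_0^\Gamma$ is the quotient of a finitely generated free differential $\mathbb F[T^\pm]$-module by the elements $T_i^{q_i}-1$. Replacing every $q_i$ by 1 gives $\widehat C_0$. We show that replacing a single $q_i$ by 1 does not increase the dimension of homology.

First take the quotient in all the other variables. The result is a finitely generated free differential module over the principal ideal domain $O=\mathbb F[T_i^{\pm1}]$. By the Smith normal form, it is a direct sum of pieces $(O,0)$ and $O\xrightarrow{\,a\,}O$ with $a\neq0$. Modulo $T_i^{q_i}-1$, these have homology of dimensions
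$$q_i\qquad\text{and}\qquad2\deg\gcd(a,T_i^{q_i}-1).$$
Each is at least its value at $q_i=1$. This proves the inequality. The case of $\widehat{HF}$ is that of an unknot. ∎

**Proof of Corollary C.** Here $\Gamma=0$ and $b=0$. The cohomology sequences of the two pairs give exact sequences
$$0\to H^2(W,Y_0)\to H^2(W)\to H^2(Y_0)\to0,$$
$$0\to H^2(W)\to H^2(Y_1)\to H^3(W,Y_1)\to0 .$$
The last map is onto because $H^3(W,Y_1)$ is finite and $H^3(W)\cong\mathbb Z$. Both $H^2(W,Y_0)$ and $H^3(W,Y_1)$ are isomorphic to $H_1(W,Y_0)$. This proves the formula for $q$.

It also shows that each Spin$^c$ structure on $Y_0$ has exactly $q$ extensions to $W$, and that distinct Spin$^c$ structures on $W$ have distinct restrictions to $Y_1$. Summing Theorem A over $\operatorname{Spin}^c(W)$ gives the summand statements. The claim about L-spaces follows from the one about $HF_{\rm red}$. ∎

**Proof of Corollary D.** Let $W_N$ be the $N$-fold cyclic cover of $S^3\times I$ branched along the concordance. The handles of the exterior lift. So the lifted annulus is a ribbon concordance in our sense, with equally many 1- and 2-handles.

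Since $W_N$ has no 3-handles, $H_1(\Sigma_NK)\to H_1(W_N)$ is onto. Hence $H_1(W_N;\mathbb Q)=0$, and so $H_1(W_N,\Sigma_NJ;\mathbb Q)=0$. The handle count then gives $H_2(W_N,\Sigma_NJ;\mathbb Q)=0$. Thus $W_N$ is a rational homology cobordism between rational homology spheres, and Corollary C applies. For the last assertion, note that an L-space is a rational homology sphere. ∎

**Example 6.1 (injectivity can fail).** Let $Y_0=S^1\times S^2$, let $L_0$ be an unknot, and let $\zeta$ generate $H_1(Y_0)$. Attach a 1-handle with core loop $\eta$. Then attach a 2-handle along any framed knot in the class $\zeta-2\eta$.

This is a ribbon rational homology cobordism with $\Gamma=\{1,g\}$. In the torsion Spin$^c$ structure, $C_0^\Gamma$ has differential $\partial\theta^+=(1+g)\theta^-$. Thus $\operatorname{tr}(\theta^-)$ is a boundary. So every map $F_{W,\mathcal F,\mathfrak s}$ with $\mathfrak s_0$ torsion kills the nonzero class $\theta^-$. The inequality of Corollary B(3) holds nonetheless.

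**Example 6.2 (the multiplicity is an obstruction).** Let $K\subset S^3$ be a nontrivial slice knot, let $q\ge2$, and put
$$Y_0=S^3_1(K),\qquad Y_1=S^3_{q^2/(q-1)}(K).$$
These manifolds are rational homology cobordant, because $K$ is slice and $L(q^2,q-1)$ bounds a rational ball [CH]. We claim that there is no ribbon rational homology cobordism from $Y_0$ to $Y_1$.

For a slice knot, the rank formula [OS4, Proposition 9.6] reads
$$\dim\widehat{HF}(S^3_{a/c}(K))=a+c\,r_K$$
for coprime $a,c>0$, where $r_K\geq0$ depends only on $K$. Here $r_K>0$, since a nontrivial slice knot is not an L-space knot.

Each Spin$^c$ structure on a rational homology sphere contributes at least 1 to $\dim\widehat{HF}$. If the cobordism existed, Corollary B(3) applied to its $q$ Spin$^c$ structures would give
$$(q-1)\,r_K=\dim\widehat{HF}(Y_1)-q^2\ \ge\ q\big(\dim\widehat{HF}(Y_0)-1\big)=q\,r_K,$$
a contradiction. The plain inequality $\dim\widehat{HF}(Y_0)\le\dim\widehat{HF}(Y_1)$ holds for all these pairs, so it does not give this obstruction.
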